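# A two-term boundary Harnack principle and the Martin boundary for diffusions with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scale-invariant boundary Harnack principle fails for $\Delta+\Delta^{\alpha/2}$ in general Lipschitz domains. We prove the statement that replaces it: every nonnegative harmonic function vanishing on part of the boundary is comparable, uniformly in the scale, to a combination of two profiles. This holds in uniform domains for a class of symmetric Markov processes containing diffusions, stable-like processes and their mixtures. We obtain sharp heat kernel and Green function estimates and describe the Martin boundary.

For $\Delta+\Delta^{\alpha/2}$ in Lipschitz domains, the Hunt–Wheeden theorem fails in two ways. Some boundary points, identified by an explicit series test, carry no harmonic function. Others can carry a whole segment of Martin kernels. We also characterize geometrically the bounded Lipschitz domains in which the classical boundary Harnack principle and Varopoulos' estimate hold.

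## 1. Introduction

### 1.1 Previous results

Brownian motion in a bounded Lipschitz domain $D$ has three basic properties: the scale-invariant boundary Harnack principle (BHP) of Ancona, Dahlberg and Wu; the identification of the Martin and minimal Martin boundaries with $\partial D$ [HW]; and Varopoulos' factorization of the Dirichlet heat kernel [V]. These extend to uniform domains [Ai, GS]. They also hold for $\Delta^{\alpha/2}$ [Bo1, Bo2, CS, BGR], with extensions to other sets and other pure jump processes [BKK1, CKS, JK, CC].

For $\Delta+\Delta^{\alpha/2}$ and its relatives, the best results known to me are the following.

* In $C^{1,1}$ sets, BHP holds and the Martin boundary is $\partial D$ [CKSV1, CKSV2, KSV].
* In arbitrary open sets, a boundary Harnack inequality holds with constants depending on the scale [BKK2]. See also [CW2] for diffusions with jumps on metric measure spaces.
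* Chen and Wang [CW1] proved BHP in Lipschitz domains with interior cones of angle greater than $\arccos(1/\sqrt d)$, and disproved it in circular cones of angle at most this value. They also gave a criterion in terms of the Green function of the process itself.
* Liang and Zhang [LZ] compared solutions with classical harmonic functions when the Lipschitz constant is below $1/\sqrt{d-1}$. They also proved a pointwise version under a subquadratic growth assumption.
* Wang [W] proved two-sided, finite-time Dirichlet heat kernel estimates for isotropic Lévy processes with Gaussian part in Lipschitz sets, and showed that Varopoulos' estimate is equivalent to BHP.

The Martin boundary theorem of [JK] assumes BHP, so it does not cover these operators in general Lipschitz domains. That paper also shows that boundary limits can fail in $(-1,1)\setminus\{0\}$, where the boundary point has two sides. To my knowledge, general Lipschitz domains had no scale-invariant description of harmonic functions, no description of the Martin boundary, and no geometric characterization of BHP. We give all three.

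### 1.2 Setting

Let $\mathcal X$ be an unbounded proper geodesic metric space, with distance $|x-y|$ and a measure $dx$ such that $|B(x,r)|\asymp r^d$. The reader may take $\mathcal X=\mathbb R^d$. A *scale function* is an increasing bijection $\Phi$ of $(0,\infty)$ such that, for some $b_1,b_2>0$,
$$(r/s)^{b_1}\lesssim \Phi(r)/\Phi(s)\lesssim (r/s)^{b_2}\qquad(s\le r).$$
Fix one, let $\rho=\Phi^{-1}$, and put
$$N(t,r)=\inf\{n\in\mathbb N:\ n\rho(t/n)\ge r\}\in[1,\infty],\qquad q_a(t,r)=\rho(t)^{-d}e^{-aN(t,ar)}.$$
For $\Phi(r)=r^2$ we have $N(t,r)=\lceil r^2/t\rceil$, so $q_a$ is a Gaussian.

Let $X$ be a conservative symmetric Feller process on $\mathcal X$, with continuous transition density $p$ and Lévy system $(J(x,y)\,dy,dt)$. We assume:

**(J)** $J(x,y)\asymp j(|x-y|)$, where $j(r)=r^{-d}\nu(r)$. Either $\nu\equiv0$, or $1/\nu$ is a scale function and $\nu\Phi\lesssim1$.

**(H)** $p(t,x,y)\gtrsim\rho(t)^{-d}$ when $|x-y|\le c\rho(t)$, and for some $a>0$,
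$$p(t,x,y)\lesssim\rho(t)^{-d}\wedge\big(q_a(t,|x-y|)+t\,j(|x-y|)\big).$$

Examples include:

* diffusions with Gaussian or sub-Gaussian bounds;
* stable-like processes [CK1];
* uniformly elliptic divergence-form diffusions with stable-like jumps and measurable coefficients [CK2], where $\Phi(r)\asymp r^2\wedge\nu(r)^{-1}$;
* finite-variance jump processes with $\nu(r)=r^{-\alpha}\wedge r^{-\alpha'}$, $\alpha<2<\alpha'$ [BKKL].

Let $D\subsetneq\mathcal X$ be a *uniform domain*, and let $\delta(x)=\operatorname{dist}(x,D^c)$. Thus any $x,y\in D$ are joined by a curve of length at most $|x-y|/\kappa$, at each point of which $\delta$ is at least $\kappa$ times the length of the shorter subarc. Bounded Lipschitz domains and Lipschitz epigraphs are uniform.

Let $R=\operatorname{diam}D\le\infty$. For $x\in\overline D$ and $r<R/4$, uniformity provides a point $x_r$ with $|x_r-x|=r$ and $\delta(x_r)\ge\kappa r$.

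Write $\tau_U=\inf\{t\ge0:X_t\notin U\}$. Let $p_U$ and $G_U$ be the heat kernel and Green function of $X$ killed at $\tau_U$, and let $G=G_D$. The two profiles are
$$h_r(x)=\mathbb P_x(\tau_D>\Phi(r)),\qquad e_r(x)=\mathbb E_x[\tau_D\wedge\Phi(r)].$$
For $z\in\partial D$, let $\mathcal H(z,r)$ consist of the Borel functions $u:\mathcal X\to[0,\infty)$ that vanish on $B(z,r)\setminus D$ and satisfy $u(x)=\mathbb E_xu(X_{\tau_{D\cap B(z,r)}})$. Put
$$T_r(u)=\int_{|y-z|\ge r}u(y)\,j(|y-z|)\,dy .$$

### 1.3 Results

The constants in Theorems A and B depend only on $\kappa$ and the constants in the assumptions.

**Theorem A (two-term BHP).** Let $A=100/\kappa$. For $z\in\partial D$, $r<R/4$ and $u\in\mathcal H(z,Ar)$,
$$u(x)\asymp u(z_r)\,h_r(x)+T_r(u)\,e_r(x),\qquad x\in D\cap B(z,r).$$

When $\nu\equiv0$ this is the classical BHP. When $\nu\Phi\asymp1$ we have $e_r\asymp\Phi(r)h_r$, and it is the BHP for stable-like processes.

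**Theorem B (heat kernel and Green function).** There is $\varepsilon>0$ with the following property. Let $K\ge1$, $t\le K\Phi(R)$, $\rho=\rho(t)$, $x,y\in D$ and $r=|x-y|$. All $t>0$ are allowed if $R=\infty$. If $r\le\varepsilon\rho$, then
$$p_D(t,x,y)\asymp \rho^{-d}h_\rho(x)h_\rho(y).$$
If $r>\varepsilon\rho$, then $p_D(t,x,y)$ is bounded above and below by constant multiples of
$$h_\rho(x)h_\rho(y)\,q_a(t,r)+j(r)\big[h_\rho(x)e_\rho(y)+e_\rho(x)h_\rho(y)\big],$$
with different values of $a$ in the two bounds. These constants may also depend on $K$. Moreover,
$$G(x,y)\asymp j(r)e_r(x)e_r(y)+\int_{\Phi(r)}^{2\Phi(R)}\frac{h_{\rho(t)}(x)h_{\rho(t)}(y)}{\rho(t)^d}\,dt .$$

The form of the heat kernel bound is due to Wang [W]. Here it is extended to measurable coefficients, to uniform domains, and to all times in unbounded domains. Unlike [W], we do not treat disconnected or non-uniform sets.

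Now assume that $D$ is bounded, $\nu\not\equiv0$, and $J$ is continuous off the diagonal. Put $e(x)=\mathbb E_x\tau_D$, $r_n=2^{-n}R/5$, $z_n=z_{r_n}$, and
$$\Sigma_1(z)=\sum_{n\ge0}\nu(r_n)e(z_n),\qquad \Sigma_2(z)=\sum_{n\ge0}\frac{\Phi(r_n)}{e(z_n)}.$$
We say that $z\in\partial D$ has **type I** if $\Sigma_1=\infty$, **type II** if $\Sigma_1<\infty=\Sigma_2$, and **type III** if both sums are finite.

Fix $x_0\in D$ and let $M(x,y)=G(x,y)/G(x_0,y)$. The *fibre* over $z$ is the set of pointwise limits of $M(\cdot,y)$ along sequences $y\to z$. The Martin boundary is the union of the fibres. For types II and III put
$$I_z(u)=\int u(y)J(z,y)\,dy,\qquad \Pi_z(x)=\frac{I_z(G(x,\cdot))}{I_z(G(x_0,\cdot))}.$$
A function $u\ge0$ vanishing off $D$ is *$X^D$-harmonic* if $u(x)=\mathbb E_xu(X_{\tau_V})<\infty$ for all open $V\Subset D$.

**Theorem C (boundary limits and Martin boundary).** Let $u,v\in\mathcal H(z,r_*)$ for some $r_*>0$, with $v>0$ in $D$ near $z$. Then $u/v$ has a nontangential limit at $z$. For types I and II the unrestricted limit exists. Let $M_z$ be the nontangential limit of $M(\cdot,y)$.

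1. For type I, the fibre is $\{M_z\}$, and $M_z$ is a minimal $X^D$-harmonic function.
2. For type II, the fibre is $\{\Pi_z\}$, and $\Pi_z$ is not harmonic.
3. For type III, $M_z$ is minimal harmonic. The fibre is $\{(1-\theta)M_z+\theta\Pi_z:0\le\theta\le\theta_z\}$ for some $\theta_z\in[0,1]$.

Every $X^D$-harmonic function equals $\int M_z\,\mu(dz)$ for a unique finite measure $\mu$ on the points of types I and III.

Finally, consider the operators of [W]:
$$\mathcal L=\Delta+\mathcal J,\qquad \mathcal Jf(x)=\mathrm{p.v.}\!\int (f(x+y)-f(x))\,j(|y|)\,dy,$$
where $1/\nu$ is a scale function with upper exponent $\beta<2$. A superscript $0$ refers to Brownian motion. Let $g=G^0\varphi$ for a fixed nonzero $0\le\varphi\in C_c^\infty(D)$. Near $\partial D$, $g$ is a classical positive harmonic function vanishing on $\partial D$.

**Theorem D.** Let $X$ have generator $\mathcal L$, and let $D\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain.

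1. The type of $z$ is unchanged if $\Sigma_1,\Sigma_2$ are replaced by
$$\Sigma_1^0(z)=\sum_{0\le m\le n}\nu(r_n)\,r_m^2\,\frac{g(z_n)}{g(z_m)},\qquad \Sigma_2^0(z)=\sum_{n\ge0}\frac{r_n^2}{g(z_n)} .$$
2. For every $\mathcal L$ and $d\ge2$, some such $D$ has a type III point with $\theta_z>0$.
3. The following are equivalent.
   * (a) BHP holds: $u(x)v(y)\lesssim u(y)v(x)$ for all $z\in\partial D$, small $r$, $u,v\in\mathcal H(z,Ar)$ and $x,y\in D\cap B(z,r)$.
   * (b) Varopoulos' estimate holds: for $t\le1$, $p_D(t,x,y)$ is bounded above and below by multiples of $\mathbb P_x(\tau_D>t)\mathbb P_y(\tau_D>t)p(t,cx,cy)$, with different $c$ in the two bounds.
   * (c) There is $\gamma<2$ such that $g(z_s)\gtrsim(s/r)^\gamma g(z_r)$ for all $z\in\partial D$ and $s\le r<R/4$.

   In that case $h_r\asymp h_r^0$ for $r\le R$, $G\asymp G^0$, and the Martin and minimal Martin boundaries both equal $\partial D$.

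Condition (c) does not involve the jumps, so the validity of BHP depends only on the domain. It is the growth condition that [LZ] use as a sufficient hypothesis. The exponent $2$ also appears in [AS].

For example, if $\mathcal L=\Delta+\Delta^{\alpha/2}$ and $g(z_r)\asymp r^\gamma$, then $z$ has type I for $\gamma\le\alpha$, type III for $\alpha<\gamma<2$, and type II for $\gamma\ge2$. So the minimal Martin boundary of a polygon is its boundary with the vertices of angle at most $\pi/2$ removed. In particular, the corners of a square carry no harmonic function.

The main tool is Lemma 3.1, a version for jump processes of the Bass–Burdzy box method [BB] and of Lawler's separation lemmas. Section 5 adapts the oscillation reduction of [Bo1, BKK1] to two profiles.

## 2. Preliminaries

We use the standard properties of $p_U$ (symmetry, continuity and the Dynkin–Hunt formula), and the Lévy system formula
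$$\mathbb E_x\sum_{s\le T,\,X_{s-}\ne X_s}F(s,X_{s-},X_s)=\mathbb E_x\int_0^T\!\!\int F(s,X_s,y)J(X_s,y)\,dy\,ds$$
for stopping times $T$ and $F\ge0$. The letter $b$ denotes positive exponents depending only on the data.

The function $N(t,r)$ decreases in $t$, increases in $r$, and is at least $r/\rho(t)$. Using half of the exponent in $q_a$ to absorb its prefactor, we obtain from (H) that $p(t,x,y)\lesssim|x-y|^{-d}$ and, for some $a'\in(0,1)$,
$$p(s,v,w)\lesssim q_{a'}(t,r)+tj(r)\qquad\text{if } s\le t,\ r\ge\rho(t),\ |v-w|\ge r/4. \tag{2.1}$$
The Dynkin–Hunt formula then gives $\varepsilon_0>0$ such that
$$p_{B(x,s)}(t,v,w)\gtrsim\rho(t)^{-d}\qquad\text{if }\rho(t)\le\varepsilon_0s,\ \ v,w\in B(x,\varepsilon_0\rho(t)). \tag{2.2}$$
Suppose that a curve of length $\ell$ joins $x$ to $y$, and that its $s$-neighbourhood lies in $U$. Chaining (2.2) in $n$ steps gives
$$p_U(t,x,y)\ge c^n\rho(t/n)^{-d}\qquad\text{if }\rho(t/n)\le\varepsilon_0s\ \text{ and }\ 2\ell\le\varepsilon_0n\rho(t/n). \tag{2.3}$$
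We record three further facts.

**(P1)** For each $K$ there is $C_K$ such that, if $|x-y|\le r$ and $\delta(x),\delta(y)\ge r/K$, then
$$p_{D\cap B(x,2r/\kappa)}(t,x,y)\ge c_{K,K'}\,r^{-d}\qquad\text{for } C_K\Phi(r)\le t\le K'\Phi(r).$$
This is (2.3) along a uniform curve, with $s\asymp r/K$ and $n=\lceil t/\Phi(\varepsilon_0s)\rceil$.

**(P2)** $\mathbb P_x(\tau_{B(x,r)}>K\Phi(r))\ge c_K$ and $\sup_y\mathbb E_y\tau_{B(x,r)}\lesssim\Phi(r)$. These follow from (2.3) and from $p\lesssim\rho(t)^{-d}$, respectively.

**(P3)** There is $\vartheta>0$ such that $|\{y\in B(x,r):0<\delta(y)<\lambda r\}|\lesssim\lambda^\vartheta r^d$ for $r\le R$ and $\lambda>0$.

To prove (P3), let $V(s,r)=|B(x,r)\cap\{0<\delta<s\}|$. If $0<\delta(y)<s$, then $B(y_{2s/\kappa},s)\subset\{s\le\delta<Cs\}$. The Vitali covering lemma gives
$$V(s,r)\le C'\big(V(Cs,r+Cs)-V(s,r)\big).$$
Iterate this from $s=\lambda r$ until $s$ is a small fixed multiple of $r$.

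## 3. A separation lemma

Given the starting point $x$, write $\zeta_r=\tau_{B(x,r)}\wedge\Phi(r)$.

**Lemma 3.1.** There is $L\ge1$ with the following property. For $x\in D$ and $r\le R/L$, let $\pi_r$ be the $\mathbb P_x$-probability that $X$ enters $\{\delta\ge r\}$ before time $\tau_{D\cap B(x,Lr)}\wedge\Phi(Lr)$. Then
$$\mathbb P_x(\zeta_r<\tau_D)+\nu(r)\,\mathbb E_x[\zeta_r\wedge\tau_D]\lesssim\pi_r .$$

*Proof.* Write $\zeta=\zeta_r$, $\pi=\pi_r$ and $d_k=2^{-k}r$. Let $\sigma_k$ be the entrance time of $\{\delta\ge d_k\}$, and let $F_k=\{\sigma_k<\zeta\wedge\tau_D\}$.

*Step 1: lower bounds for $\pi$.* By (P1), from a point $y$ with $\delta(y)\ge s$ the process reaches $B(y_{3s/\kappa},s)\subset\{\delta\ge2s\}$ with probability at least $c$, within time $C\Phi(s)$ and without leaving $D\cap B(y,Cs)$. Apply this for $s=d_k,\dots,d_1$. The times and distances sum geometrically, so for large $L$,
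$$\mathbb P_x(F_k)\le C^k\pi. \tag{3.1}$$
The ball $B^*=B(x_{3r/\kappa},r)$ lies in $\{\delta\ge r\}$, at distance at least $r$ from $B(x,r)$. By the Lévy system formula,
$$\pi\ge\mathbb P_x(X_{\zeta\wedge\tau_D}\in B^*)\gtrsim\nu(r)\,\mathbb E_x[\zeta\wedge\tau_D]. \tag{3.2}$$

*Step 2: exceptional jumps.* Take $b$ with $\nu(2^{-i}r)\lesssim2^{ib}\nu(r)$. Choose $\eta\in(0,1)$ with $\vartheta(1/\eta-1)>b$, and define $\varepsilon_1$ by $\varepsilon_1(1+\sum_{k\ge0}2^{-\eta k})=\frac12$. Call a jump from $v$ to $w\in D$ *exceptional* if
$$|v-w|>\varepsilon_1r\,\big(1\wedge(\delta(w)/r)\big)^\eta .$$
An exceptional jump of length in $(2^{-i-1}\varepsilon_1r,\,2^{-i}\varepsilon_1r]$, $i\ge0$, lands in $\{0<\delta<2^{-i/\eta}r\}$. By (P3), the total rate of exceptional jumps from any point is at most
$$C\nu(r)\Big(1+\sum_{i\ge0}2^{ib}\,2^{-i\vartheta(1/\eta-1)}\Big)\lesssim\nu(r).$$
By (3.2), the probability of an exceptional jump during $(0,\zeta\wedge\tau_D]$ is therefore $\lesssim\pi$.

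*Step 3: motion in a thin layer.* Put $\Lambda_k=\{0<\delta<d_k\}$ and $\lambda_k=\frac14(k+1)^{-2}$, so that $\sum_{k\ge0}\lambda_k<\frac12$. Let $E_k$ be the event that, for some $t$,

* $X$ stays in $\Lambda_k$ on $[0,t]$ and makes no jump longer than $2^{-\eta k}r$ there, and
* $t\ge\lambda_k\Phi(r)$ or $|X_t-X_0|\ge\lambda_kr$.

Divide the path into successive rounds, where a round started at $y$ ends at time $\tau_{B(y,C_2d_k)}\wedge C_1\Phi(d_k)$. For suitable $C_1,C_2$, (2.2) shows that a round started at $y\in\Lambda_k$ ends in $B(y_{2d_k/\kappa},d_k)$ with probability at least $c$. This ball is disjoint from $\Lambda_k$.

On $E_k$, each round before time $t$ lasts at most $C_1\Phi(d_k)$ and moves at most $C_2d_k+2^{-\eta k}r$. Hence at least $c2^{\eta'k}-1$ consecutive rounds end in $\Lambda_k$, for some $\eta'>0$. Therefore
$$\sup_y\mathbb P_y(E_k)\le C\exp(-c2^{\eta'k}). \tag{3.3}$$

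*Step 4: decomposition of the path.* Suppose that $\zeta<\tau_D$, that $F_0$ fails, and that there is no exceptional jump in $(0,\zeta]$. The intervals $[\sigma_{k+1},\sigma_k\wedge\zeta)$, $k\ge0$, partition $[0,\zeta)$. If the $k$-th interval is nonempty, then $F_{k+1}$ occurs and $X\in\Lambda_k$ on that interval. Every jump in it, including one at its left endpoint, has length at most $\varepsilon_12^{-\eta k}r$.

We claim that for one of these $k$, the path shifted by $\sigma_{k+1}$ lies in $E_k$. Otherwise $\zeta\le\sum_k\lambda_k\Phi(r)<\Phi(r)$ and
$$|X_\zeta-x|\le\sum_k(\lambda_k+\varepsilon_12^{-\eta k})r+\varepsilon_1r<r,$$
which contradicts the definition of $\zeta$. The strong Markov property, Step 2, (3.1) and (3.3) now give
$$\mathbb P_x(\zeta<\tau_D)\lesssim\pi+\pi\sum_{k\ge0}C^{k+1}\exp(-c2^{\eta'k})\lesssim\pi.\qquad\square$$

**Proposition 3.2.** Let $K\ge1$, $x\in D$, $r\le KR$ and $U=D\cap B(x,r)$. With constants depending on $K$:

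(a) $h_r(x)\asymp h_{2r}(x)\asymp\mathbb P_x(\tau_U>K\Phi(r))$, and $\mathbb P_x(\tau_{B(x,r)}<\tau_D)\lesssim h_r(x)$.

(b) $e_r(x)\asymp e_{2r}(x)\asymp\mathbb E_x[\tau_U\wedge\Phi(r)]\asymp\mathbb E_x\tau_U$, and $\nu(r)e_r\lesssim h_r\le e_r/\Phi(r)$.

(c) If $|x-y|\le r$, $\delta(y)\ge r/K$ and $C_K\Phi(r)\le t\le K'\Phi(r)$, then
$$p_{D\cap B(x,5r/\kappa)}(t,x,y)\ge c_{K,K'}\,r^{-d}h_r(x).$$

*Proof.* Use Lemma 3.1 with radius $s=(r\wedge R)/(2L)$. On the event defining $\pi_s$, the process reaches a point $w\in B(x,r/2)$ with $\delta(w)\ge s$ before time $\Phi(r)$. By (P2), it then stays in $B(w,s)$ for time $K\Phi(r)$ with probability at least $c_K$. Thus
$$h_r(x)\le\mathbb P_x(\zeta_r<\tau_D)\le\mathbb P_x(\zeta_s<\tau_D)\lesssim\pi_s\lesssim\mathbb P_x(\tau_U>K\Phi(r))\le h_r(x). \tag{3.4}$$
Since $K$ may be increased, this proves (a). Applying (P1) from $w$ to $y$ in place of (P2) proves (c).

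By (P2), both $e_r(x)$ and $\mathbb E_x\tau_U$ lie between $\mathbb E_x[\tau_U\wedge\Phi(r)]$ and
$$\mathbb E_x[\tau_U\wedge\Phi(r)]+C\Phi(r)\,\mathbb P_x(\zeta_r<\tau_D).$$
By (3.4), the second summand is at most a constant times the first. Concavity of $t\mapsto\mathbb E_x[\tau_D\wedge t]$ gives $e_r\asymp e_{2r}$. Finally, $\nu(r)e_r\asymp\nu(s)e_s\lesssim\pi_s\lesssim h_r$, and $\Phi(r)h_r\le e_r$ is immediate. $\square$

Iterating (a) and using (P2), we get
$$h_r\gtrsim(s/r)^bh_s\quad(s\le r),\qquad h_r\gtrsim1\wedge(\delta/r)^b. \tag{3.5}$$

## 4. Proofs of Theorems A and B

**Lemma 4.1 (Carleson estimate).** Let $r<R/4$ and $u\in\mathcal H(z,Ar)$. If $y_0\in B(z,4r)$ and $\delta(y_0)\ge r/K$, where $K\ge1$, then
$$\sup_{B(z,4r)}u+\Phi(r)T_r(u)\le C_K\,u(y_0).$$

*Proof.* Let $V=D\cap B(z,Ar)$. Approximating $u$ from below by $\mathbb E_\cdot(u\wedge n)(X_{\tau_V})$, we may assume that $u$ is bounded. Put
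$$Q=r^{-d}\int_{B(z,8r)}h_ru+\Phi(r)\int u(y)\,j(r\vee|y-z|)\,dy .$$
We first show that $Q\lesssim u(y_0)$. For the first term, use $u(y_0)\ge\int p_V(t,y_0,x)u(x)\,dx$, symmetry, and Proposition 3.2(c). For the part of the second term outside $B(y_0,r/(2K))$, apply the Lévy system formula and (P2) at the exit time of $B(y_0,r/(4K))$. The remaining part is dominated by the first term, since $h_r\gtrsim1$ there and $\Phi(r)j(r)\lesssim r^{-d}$.

Let $m(a)=\sup_{B(z,a)}u$, $4r\le a<a'\le8r$, $s=(a'-a)/2$ and $x\in D\cap B(z,a)$. Stopping at $\tau_{D\cap B(x,s)}\wedge\Phi(s)$ and using (H) and (P2) gives
$$u(x)\le Cs^{-d}\int_{B(x,s)}u+(1-c)\,m(a')+C\Phi(s)\int_{|y-x|\ge2s}u(y)j(|y-x|)\,dy .$$
The last term is at most $C(r/s)^bQ$. Split the first integral at $\delta=\lambda s$. By (P3) and (3.5), it contributes at most $C\lambda^\vartheta m(a')+C_\lambda(r/s)^bQ$. For small $\lambda$ we obtain
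$$m(a)\le(1-c/2)\,m(a')+C\Big(\frac r{a'-a}\Big)^bQ .$$
Iterate along $a_i=8r-4r\xi^i$, where $1-c/2<\xi^b<1$. This gives $m(4r)\lesssim Q$. $\square$

**Proof of Theorem A.** Let $U=D\cap B(x,r)$, so that $u(x)=\mathbb E_xu(X_{\tau_U})$. By the Lévy system formula and Proposition 3.2(b), exits to the complement of $B(z,4r)$ contribute an amount comparable to $T_{4r}(u)e_r(x)$. By Lemma 4.1 and Proposition 3.2(a), the other exits contribute at most $Cu(z_r)h_r(x)$. This proves the upper bound.

Lemma 4.1 also shows that $u\asymp u(z_r)$ on $B(z_r,\kappa r/2)$. With $V=D\cap B(z,Ar)$, Proposition 3.2(c) therefore gives
$$u(x)\ge\int p_V(t,x,y)u(y)\,dy\gtrsim u(z_r)h_r(x).$$
Finally, $(T_r(u)-T_{4r}(u))e_r\lesssim u(z_r)\nu(r)e_r\lesssim u(z_r)h_r$. This completes the lower bound. $\square$

**Proof of Theorem B.** Given Proposition 3.2, we can use the path decompositions of [BGR, CKS, W].

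*Upper bounds.* Splitting $t$ into three equal parts gives
$$p_D(t,x,y)\lesssim\rho^{-d}\,\mathbb P_x(\tau_D>t/3)\,\mathbb P_y(\tau_D>t/3)\lesssim\rho^{-d}h_\rho(x)h_\rho(y).$$
This suffices for $r\le\rho$, because then $N(t,a'r)=1$.

Let $r>\rho$ and $|w-x|\ge r/2$. Decompose $p_D(t/2,x,w)$ at the exit time of $D\cap B(x,\rho/8)$. By (2.1) and Proposition 3.2(a), exit positions in $B(x,r/4)$ contribute at most $Ch_\rho(x)(q_{a'}(t,r)+tj(r))$. The others require a jump of length at least $r/8$, and contribute at most $Cj(r)e_\rho(x)$. Since $th_\rho\le e_\rho$,
$$p_D(t/2,x,w)\lesssim h_\rho(x)q_{a'}(t,r)+j(r)e_\rho(x).$$
Every $w$ is at distance at least $r/2$ from $x$ or from $y$. Inserting this bound and its analogue for $y$ into $\int p_D(t/2,x,w)p_D(t/2,w,y)\,dw$ gives the upper bound.

*Lower bounds.* Put $s=\min(\varepsilon\rho,R/5)$. For small $\varepsilon$, independent of $K$, Proposition 3.2(c) gives
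$$p_D(t',x,v)\gtrsim\rho^{-d}h_\rho(x)\qquad\text{if } t/3\le t'\le t,\ |v-x|\le7s,\ \delta(v)\ge\kappa s/2, \tag{4.1}$$
and likewise for $y$. If $r\le\varepsilon\rho$, then $r\le5s$. Integrating over $v\in B(x_s,\kappa s/2)$ at time $t/2$ proves the near-diagonal bound.

Let $r>\varepsilon\rho$. Points $v\in B(x_s,\kappa s/2)$ and $w\in B(y_s,\kappa s/2)$ are joined by a curve of length $\lesssim r$ on which $\delta\gtrsim\rho$. Let $n=N(t,ar)$, which we may assume finite. Apply (2.3) with time $t/3$ and $K_1n$ steps. Its first condition holds for a large constant $K_1$. Its second then holds for large $a$, since
$$K_1n\,\rho(t/(3K_1n))\gtrsim n\rho(t/n)\ge ar.$$
Thus $p_D(t/3,v,w)\ge q_a(t,r)$ for large $a$, and (4.1) gives the first term.

For the jump term, let $U=D\cap B(x,\varepsilon\rho/4)$ and $U'=D\cap B(y,\varepsilon\rho/4)$. Paths that leave $U$ by a jump into $U'$ give
$$p_D(t,x,y)\gtrsim j(r)\int_0^t\mathbb P_x(\tau_U>t')\,\mathbb P_y(\tau_{U'}>t-t')\,dt'\gtrsim j(r)e_\rho(x)h_\rho(y).$$
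Now exchange $x$ and $y$.

*Green function.* We have
$$\frac d{dt}\big[e_{\rho(t)}(x)e_{\rho(t)}(y)\big]=h_{\rho(t)}(x)e_{\rho(t)}(y)+e_{\rho(t)}(x)h_{\rho(t)}(y).$$
So over $t\le\Phi(r/\varepsilon)$ the jump term integrates to a quantity comparable to $j(r)e_r(x)e_r(y)$. By (3.5) and $q_a\le\rho^{-d}e^{-a^2r/\rho}$, the other term integrates to at most $C\Phi(r)r^{-d}h_r(x)h_r(y)$.

For $\Phi(r/\varepsilon)\le t\le t_2:=2\Phi(R/\varepsilon)$, use the near-diagonal estimate. If $R<\infty$, the remaining integral is
$$\iint p_D(t_2/2,x,v)\,G(v,w)\,p_D(t_2/2,w,y)\,dv\,dw\lesssim\Phi(R)R^{-d}h_R(x)h_R(y).$$
By Proposition 3.2(a), these contributions sum to the stated expression, up to constants. $\square$

## 5. Proof of Theorem C

Since $D$ is bounded and $\nu\not\equiv0$, Proposition 3.2 gives $h_r\asymp e_r\asymp e$ for each fixed $r$. Hence, with constants depending on $\lambda>0$,
$$G(x,y)\asymp e(x)e(y)\qquad\text{if }|x-y|\ge\lambda. \tag{5.1}$$
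By Theorem A, $u\lesssim v\asymp e$ near $z$.

In this section constants may depend on $u,v,z$, but not on $n$, which is always large. Write $B_n=B(z,r_n)$, and write $h_n,e_n,T_n,\nu_n,\Phi_n$ for the quantities at radius $r_n$. Put $\omega_n(f)=\sup_{B_n}|f|$ and $v_n=\omega_n(v)$. Lemma 4.1 gives $v_n\asymp v_{n+1}\asymp v(z_n)$, and Theorem A gives
$$v\asymp v_nh_n+T_n(v)e_n\qquad\text{on }B_n. \tag{5.2}$$
Let $f$ be a linear combination of $u$ and $v$. Summing over annuli gives, for a fixed large $n_0$,
$$T_n(f^\pm)\lesssim1+\sum_{n_0\le m<n}\nu_m\omega_m(f^\pm),\qquad T_n(v)\asymp1+\sum_{n_0\le m<n}\nu_mv_m. \tag{5.3}$$
The lower bound uses the balls $B(z_m,\kappa r_m/2)$. In particular, $T_n(v)\to\infty$ exactly for type I.

We need a signed version of Theorem A. Fix $n_1$ with $2^{n_1}\ge2A$. Then on $B_n$,
$$f\ge\big[c\,\omega_{n-1}(f^+)-C\omega_{n-n_1}(f^-)\big]h_n+\big[c\,T_n(f^+)-CT_n(f^-)\big]e_n. \tag{5.4}$$
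To see this, write $f=F_+-F_-$, where $F_\pm=\mathbb E_\cdot f^\pm(X_{\tau_{D\cap B(z,Ar_n)}})$. Since $F_+\ge f^+$, Theorem A and Lemma 4.1 bound $F_+$ from below by the two positive terms. To bound $F_-$ from above, separate the exits into $B_{n-n_1}$ from the others and use Proposition 3.2(a),(b).

### Type I

Let $\lambda_-$ and $\lambda_+$ be the lower and upper limits of $u/v$ at $z$. Suppose $\lambda_-<\lambda_+$, and put
$$f=\frac{u-\lambda_-v}{\lambda_+-\lambda_-},\qquad f'=v-f. \tag{5.5}$$
Both $f/v$ and $f'/v$ have lower limit $0$. So $\omega_n(f^-)=o(v_n)$, and $T_n(f^-)=o(T_n(v))$ by (5.3). The same holds for $f'$. Set
$$P_n=\omega_n(f^+)/v_n,\qquad Q_n=T_n(f^+)/T_n(v),$$
and define $P_n',Q_n'$ from $f'$ in the same way. Then $P_n+P_n'\ge1$ and $Q_n+Q_n'\ge1$. Moreover,
$$(P_{n-1}\vee P_n)\wedge Q_n\to0,\qquad(P'_{n-1}\vee P'_n)\wedge Q'_n\to0. \tag{5.6}$$
Otherwise (5.4) and (5.2) would give $f\ge cv$ or $f'\ge cv$ on some $B_n$.

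It follows that for large $n$,
$$Q_n\ge\tfrac12\ \Rightarrow\ P_{n-1}<\tfrac12\ \Rightarrow\ P'_{n-1}>\tfrac12\ \Rightarrow\ Q'_{n-1}<\tfrac12\ \Rightarrow\ Q_{n-1}>\tfrac12 .$$
By symmetry we may assume that $Q_n\ge\frac12$ infinitely often. Then $Q_n\ge\frac12$ for all large $n$, so $P_n\to0$ by (5.6). But (5.3) now gives $Q_n\to0$, a contradiction. Hence $u/v$ has a limit.

### An expansion when $\Sigma_1<\infty$

For types II and III, $T_n(v)\asymp1$ and $I_z(|f|)<\infty$. Let $s_n(x)=\mathbb E_x\tau_{D\cap B_{n-1}}$. On $B_n$ we have $s_n\asymp e_n\lesssim v$. By continuity of $J$ and dominated convergence,
$$\int_{B_{n-2}^c}f(y)J(w,y)\,dy\to I_z(f)\qquad\text{uniformly for }w\in B_{n-1}.$$
Decomposing at the exit time of $D\cap B_{n-1}$, we obtain, uniformly on $B_n$ as $n\to\infty$,
$$|f-I_z(f)s_n|\le C\omega_{n-2}(f)h_n+o(1)v,\qquad v\ge(I_z(v)-o(1))s_n. \tag{5.7}$$

### Type II

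Since $\sum_n\Phi_n1_{\{\tau_D>\Phi_n\}}\lesssim\tau_D$, near $z$ we have
$$\sum_{n\ge n_0}\frac{\Phi_n}{v_n}\,v_nh_n(x)\lesssim e(x)\lesssim v(x).$$
The series $\sum\Phi_n/v_n$ diverges. Given $\lambda>0$ and $m$, choose $m'$ so that $\sum_{m\le n\le m'}\Phi_n/v_n\ge1/\lambda$. Every $x\in D\cap B_{m'}$ then has an index $n\in[m,m']$ with $v_nh_n(x)\lesssim\lambda v(x)$. If $m$ is large, (5.7) gives for this $n$
$$u(x)=I_z(u)s_n(x)+O(\lambda)v(x),\qquad v(x)=I_z(v)s_n(x)+O(\lambda)v(x).$$
Thus $u/v\to I_z(u)/I_z(v)$. We also obtain, for every neighbourhood $W$ of $z$,
$$\liminf_{x\to z}\frac{\mathbb E_x\tau_{D\cap W}}{v(x)}\ge\frac1{I_z(v)}. \tag{5.8}$$

### Type III

Here $\eta_n:=\sum_{m\ge n}\Phi_m/v_m\to0$. For $k\ge n$ we have $e_n\le\Phi_k+\sum_{n<m\le k}\Phi_{m-1}h_m$. By (5.2), $h_m\lesssim v_k/v_m$ on $B_k$ for these $m$. Hence
$$\omega_k(e_n)\lesssim\eta_nv_k\qquad(k\ge n). \tag{5.9}$$

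Write $f\succeq0$ if $\omega_n(f^-)=o(v_n)$. Now let $\lambda_-$ be the largest $\lambda$ with $u-\lambda v\succeq0$, and $\lambda_+$ the smallest $\lambda$ with $\lambda v-u\succeq0$. These exist because $0\le u\lesssim v$ near $z$ and both conditions are closed in $\lambda$. Also $\lambda_-\le\lambda_+$.

Suppose $\lambda_-<\lambda_+$, and define $f,f'$ by (5.5). One of them, say $f$, satisfies $\omega_n(f^+)\ge v_n/2$ infinitely often. For large such $n$, (5.4) and (5.2) give
$$f\ge cv_nh_n-Ce_n\ge c'v-C'e_n\qquad\text{on }B_n,$$
with $c',C'$ independent of $n$. By (5.9), $\limsup_k\omega_k((f-c'v)^-)/v_k\lesssim\eta_n$. Letting $n\to\infty$ gives $f-c'v\succeq0$, contrary to the definition of $\lambda_-$.

So $\omega_n(u-\ell v)=o(v_n)$, where $\ell=\lambda_-=\lambda_+$. By Lemma 4.1, $u/v\to\ell$ in every region $\delta(x)\ge c|x-z|$. By (5.7) and (5.2),
$$\frac uv-\ell=\Big(\frac{I_z(u)}{I_z(v)}-\ell\Big)\frac{I_z(v)s_n}v+o(1)\qquad\text{uniformly on }D\cap B_n. \tag{5.10}$$
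The factor $I_z(v)s_n/v$ lies in $[0,1+o(1)]$ and does not depend on $u$.

### The Martin boundary

Apply the above to $u=G(x,\cdot)$ and $v=G(x_0,\cdot)$, whose values at the poles are irrelevant. This identifies the fibres of types I and II. It also shows that a type III fibre lies on the segment from $M_z$ to $\Pi_z$.

The function $\Pi_z$ is not harmonic. Indeed, for $x\in V\Subset D$, the difference $\Pi_z(x)-\mathbb E_x\Pi_z(X_{\tau_V})$ is a positive multiple of $\int G_V(x,y)J(z,y)\,dy>0$.

*$M_z$ is harmonic for types I and III.* Let $x\in V\Subset D$. For large $k$ we have $M(x,z_k)=\mathbb E_xM(X_{\tau_V},z_k)$. By (5.1), $M(\cdot,z_k)$ is bounded off each fixed $B_n$, uniformly in large $k$. The law of $X_{\tau_V}$ has a bounded density near $z$. To pass to the limit it therefore suffices to show that
$$\lim_{n\to\infty}\limsup_{k\to\infty}\int_{B_n}M(w,z_k)\,dw=0 .$$
Splitting the time integral at $\Phi_m$ gives
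$$\int_{B_n}G(w,y)\,dw\le e_m(y)+Cr_m^{-d}|B_n|\,e(y).$$
So the double limit is at most $\limsup_ke_m(z_k)/v(z_k)$, for every $m$. This is $\lesssim1/T_m(v)$ by (5.2), and for type III it is $\lesssim\eta_m$ by (5.9). Let $m\to\infty$.

For type III, choose $x$ with $M_z(x)\ne\Pi_z(x)$. The function $M(x,\cdot)$ is continuous in $D$ near $z$, and any two points of $D\cap B(z,r)$ are joined by a curve in $D\cap B(z,Cr)$. Its cluster set at $z$ is therefore a closed interval. This gives the stated form of the fibre.

*Representation and minimality.* The killed process is a transient symmetric Hunt process, and $Gf$ is bounded and continuous for $f\in C_c(D)$. The Kunita–Watanabe theorem [KW] thus applies: every $X^D$-harmonic function is the integral of Martin kernels against a unique finite measure carried by the minimal harmonic ones. We have shown that the only harmonic Martin kernels are the $M_z$ of types I and III. It remains to show that these are distinct and minimal.

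An $X^D$-harmonic function $w\le Ce$ vanishes, because $w(x)\le C\,\mathbb E_x[\tau_D-\tau_V]\to0$ as $V\uparrow D$. By (5.1), $M_\xi\le C_\lambda e$ off $B(\xi,\lambda)$, uniformly in $\xi\in\partial D$. So $M_z=M_\xi$ is impossible for $z\ne\xi$.

Let $\mu$ represent $M_z$, and put $w=\int_{|\xi-z|\ge2\lambda}M_\xi\,\mu(d\xi)$. Then $w\lesssim e$ in $B(z,\lambda)$, and $w\le M_z\lesssim e$ outside it. Hence $w=0$ for every $\lambda>0$. So $\mu$ is concentrated at $z$, and $M_z$ is minimal. $\square$

## 6. Proof of Theorem D

The process satisfies (J) and (H) by [CK2, Theorem 1.4], with $\Phi(r)=r^2$ for $r\le1$. In this section constants may depend on $D$ and $\mathcal L$, but not on $z\in\partial D$. Put
$$g_n=g(z_n),\qquad a_n=e(z_n),\qquad a_n^0=e^0(z_n),\qquad S_n=\sum_{m\le n}\nu_ma_m .$$
By (5.1), $e\asymp G(x_0,\cdot)$ near $\partial D$. Lemma 4.1 and Theorem A therefore give
$$\sup_{B(z,4r_n)}e\asymp a_n\asymp a_{n+1},\qquad h_r\lesssim e/e(z_r)\ \text{ on }B(z,r). \tag{6.1}$$
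Theorem A for Brownian motion, together with $e^0\asymp\sum_mr_m^2h_m^0$, gives
$$h_r^0\asymp g/g(z_r)\ \text{ on }B(z,r),\qquad a_n^0\asymp g_n\sum_{m\le n}\frac{r_m^2}{g_m}. \tag{6.2}$$
In particular, $\Sigma_1^0\asymp\sum_n\nu_na_n^0$.

**Lemma 6.1.** $h_r^0\lesssim h_r$ for $r\le R$. Consequently $g\lesssim e^0\lesssim e$.

*Proof.* Near the boundary of a Lipschitz domain, $|\nabla g|\asymp g/\delta$ [CaS, Chapter 11]. Harnack chains give $g\gtrsim\delta^b$. Let $w=g+g^{1+\lambda}$, where $0<\lambda b<2-\beta$. Near $\partial D$,
$$\Delta w\gtrsim g^{1+\lambda}\delta^{-2}\gtrsim g\,\delta^{\lambda b-2}.$$
Let $\chi$ be continuous, with $1_{B(z,3r)}\le\chi\le1_{B(z,4r)}$. For small $r$ and $x\in D\cap B(z,2r)$, use Taylor's formula in $B(x,\delta(x)/2)$ and $\chi w\ge0$ outside it. This gives $\mathcal J(\chi w)(x)\ge-Cg(x)\delta(x)^{-\beta}$.

So $\mathcal L(\chi w)\ge0$ in $D\cap B(z,2r)$ when $r$ is small. The function $\chi w$ is continuous and vanishes off $D$. Dynkin's formula on an exhaustion of $D\cap B(z,2r)$ yields
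$$g(x)\lesssim g(z_r)\,\mathbb P_x(\tau_{B(z,2r)}<\tau_D)\lesssim g(z_r)h_r(x),\qquad x\in D\cap B(z,r).$$
Now use (6.2). If $\delta(x)\ge r$, then $h_r(x)\gtrsim1$. Larger radii follow from Proposition 3.2(a). $\square$

**Lemma 6.2.** $\displaystyle a_n\lesssim g_n\sum_{m\le n}\frac{r_m^2}{g_m}\,S_m$.

*Proof.* Let $\psi$ be a standard smooth bump of integral $1$ on $B(z_n,\kappa r_n/8)$, and let $k=G^0\psi$. On each ball $B(y,\delta(y)/2)$ we have
$$k\asymp k(y),\qquad |D^2k|\lesssim k(y)\delta(y)^{-2}.$$
If $B(y,3\delta(y)/4)$ misses $\operatorname{supp}\psi$, this follows from Harnack's inequality. Otherwise $\delta(y)\asymp r_n$ and $k\gtrsim r_n^{2-d}$ on that ball, and it follows from interior estimates for $-\Delta k=\psi$. Since $|y-w|\vee\delta(y)\asymp|y-w|\vee\delta(w)$, we get
$$(\mathcal Jk)^+(y)\lesssim\int_Dk(w)\,j(|y-w|\vee\delta(w))\,dw,\qquad y\in D.$$
For $V\Subset D$, Dynkin's formula gives $G_V\psi\le k+G_V(\mathcal Jk)^+$. Let $V\uparrow D$, integrate over $D$, and use symmetry:
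$$a_n\asymp\int e\psi\lesssim\int_Dk(w)\Big[1+\int_De(y)\,j(|y-w|\vee\delta(w))\,dy\Big]dw. \tag{6.3}$$

We may assume $n\ge1$. Partition $D$ into $\Omega_0=D\setminus B_1$, the sets $\Omega_m=D\cap(B_m\setminus B_{m+1})$ for $0<m<n$, and $\Omega_n=D\cap B_n$. For $w\in\Omega_m$, split the inner integral at $|y-z|=2r_m$. By (6.1), the bracket is at most
$$C\big(S_m+a_m\nu(\delta(w))\big)\lesssim S_m\,(r_m/\delta(w))^\beta .$$

By the exterior cone condition, Brownian motion started in $\{\delta\le s\}$ is killed within time $s^2$ with probability at least $c$. So from any starting point, killed Brownian motion spends expected time $\lesssim s^2$ in this set. Summing over dyadic $s$ and using $\beta<2$,
$$\sup_yG^0\big(1_{\Omega_m}(r_m/\delta)^\beta\big)(y)\lesssim r_m^2 .$$
Started with density $\psi$, killed Brownian motion reaches $\overline{\Omega_m}$ with probability $\lesssim g_n/g_m$. This follows from Proposition 3.2(a) and (6.2) for $m\le n-3$, and is trivial otherwise. Hence
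$$\int_{\Omega_m}k\,(r_m/\delta)^\beta\lesssim r_m^2\,g_n/g_m .$$
Insert these bounds into (6.3). $\square$

### Proof of part 1

Lemma 6.1 gives $\Sigma_1^0\lesssim\Sigma_1$. By (6.1), $S_n\lesssim S_{n-1}$. Lemma 6.2 and (6.2) then give $a_n\lesssim a_n^0S_{n-1}$. Thus $S_n\le(1+C\nu_na_n^0)S_{n-1}$, and
$$\Sigma_1(z)\le C\exp\big(C\Sigma_1^0(z)\big). \tag{6.4}$$
So $\Sigma_1$ and $\Sigma_1^0$ are finite together. When they are finite, $a_n\asymp a_n^0$, with constants depending on $\Sigma_1(z)$. Putting $c_n=r_n^2/g_n$, we then have
$$\Sigma_2\asymp\sum_n\frac{c_n}{c_0+\dots+c_n}.$$
By the Abel–Dini theorem, this diverges exactly when $\sum_nc_n=\Sigma_2^0$ does. $\square$

### Proof of part 2

The positive harmonic function of the wedge $W_\lambda=\{x_d>\lambda|x_1|\}$ that vanishes on its boundary is homogeneous of degree
$$\gamma(\lambda)=\frac{\pi}{2\arctan(1/\lambda)} .$$
Choose $0<\lambda<\lambda'<1$ with $\beta<\gamma:=\gamma(\lambda)<\gamma(\lambda')<2$. Choose an even Lipschitz function $\Gamma$ on $\mathbb R$ such that
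$$\Gamma(2t)=2\Gamma(t),\qquad\lambda|t|\le\Gamma(t)\le\lambda'|t|,\qquad\Gamma(t)=\Gamma(1)+2|t-1|\ \text{ near }t=1 .$$
Let
$$D=\{x:\ |x_i|<2\text{ for }i<d,\ \ \Gamma(x_1)<x_d<3\}.$$
This is an obtuse wedge with sharp teeth. Their tips $\xi^k=2^{-k}(1,0,\dots,0,\Gamma(1))$ accumulate at $0$.

Comparison with a truncation of $W_{\lambda'}$ gives $g_n\gtrsim r_n^{\gamma(\lambda')}$ at $z=0$. Comparison with a truncation of $W_\lambda$, using (6.2) in that domain, gives $e^0(x)\lesssim|x|^\gamma$. Hence $\Sigma_1^0(0)$ and $\Sigma_2^0(0)$ are finite, and $0$ has type III.

Now take $z=\xi^k$. In $B(\xi^k,c2^{-k})$ the domain is a wedge of degree $\gamma^*=\gamma(2)>2$. By the classical BHP, $g_n/g_m\asymp(r_n/r_m)^{\gamma^*}$ for $k\le m\le n$, uniformly in $k$. So $\Sigma_2^0(\xi^k)=\infty$.

For $n\le k$, the bound on $e^0$ gives $a_n^0\lesssim r_n^\gamma$. For $n>k$, (6.2) gives
$$a_n^0\lesssim(r_n/r_k)^{\gamma^*}a_k^0+r_n^2\lesssim r_n^\gamma .$$
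Therefore $\sup_k\Sigma_1^0(\xi^k)<\infty$, and each $\xi^k$ has type II. By (6.1) and (6.4), $v=G(x_0,\cdot)$ satisfies $\sup_kI_{\xi^k}(v)<\infty$.

Return to $z=0$. Every $B_n$ contains some $\xi^k$. Applying (5.8) at that point shows that $\sup_{D\cap B_n}s_n/v\ge c>0$ for all $n$. Choose $x$ with $M_0(x)\ne\Pi_0(x)$. By (5.10), $M(x,y)$ does not converge to $M_0(x)$ as $y\to0$. So $\theta_0>0$. $\square$

### Proof of part 3

We show that each of (a), (b), (c) is equivalent to
$$e_r\lesssim r^2h_r\quad\text{on }D,\qquad r\le R. \tag{6.5}$$
This inequality is automatic when $\delta(x)\ge r$ or when $r$ is bounded below.

*(a) and (6.5).* If (6.5) holds, Theorem A and Lemma 4.1 give $u\asymp u(z_r)h_r$, which implies (a). Conversely, let $V=D\cap B(z,Ar)$ and, following [CW1], consider
$$u_1(x)=\mathbb P_x\big(X_{\tau_V}\notin B(z,2Ar)\big),\qquad u_2(x)=\mathbb P_x(X_{\tau_V}\in D).$$
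On $B(z,r)$ we have $u_1\asymp\nu(r)e_r$ and $u_2\lesssim h_r$. Also $u_2(z_{r/2})\gtrsim1$ by (P1). Applying (a) with $y=z_{r/2}$ gives (6.5).

*(b) and (6.5).* This equivalence is essentially in [W]. Under (6.5), Theorem B and the two-sided bounds for $p$ in [CK2] give (b). Conversely, take $x$ near $\partial D$ and small $r$. Then Theorem B and (b) give $e_r(x)\lesssim p_D(r^2,x,x_0)\lesssim r^2h_r(x)$.

*(c) and (6.5).* Suppose that one of the sequences $y_n=g_n$ or $y_n=a_n$ satisfies, uniformly in $z$,
$$y_l\lesssim(r_l/r_m)^\gamma y_m\qquad(l\le m) \tag{6.6}$$
for some $\gamma<2$. We claim that $e\asymp g$ on $D$.

We may take $\gamma>\beta$. Put $U_n=\max_{m\le n}a_m/g_m$. In either case $S_m\lesssim U_mg_mr_m^{-\gamma}$, so Lemma 6.2 gives
$$U_n\lesssim\sum_{m\le n}r_m^{2-\gamma}U_m .$$
Since $U_0\lesssim1$ and $U_m\lesssim U_{m-1}$, the discrete Gronwall inequality bounds $U_n$ uniformly. Lemma 6.1 gives $a_n\gtrsim g_n$. For $x$ near $\partial D$, take a nearest boundary point $z$ and $r_n\asymp\delta(x)$. Then Lemma 4.1 gives $e(x)\asymp a_n\asymp g_n\asymp g(x)$, proving the claim.

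Assume (c). The claim, (6.1), (6.2) and Lemma 6.1 give $h_r\asymp h_r^0$. By (c) and (6.2), $h_s\lesssim(r/s)^\gamma h_r$ for $s\le r$. Integrating in $s^2$ gives (6.5).

Assume (6.5), and let $F(t)=\mathbb E_x[\tau_D\wedge t]$. Then $\lambda F(t)\le tF'(t)$ on $(0,R^2)$ for some $\lambda>0$, so $t^{-\lambda}F(t)$ is nondecreasing there. For $x=z_m$ we have $F(r_m^2)\gtrsim r_m^2$. By (6.1) and (6.5), for $l<m$,
$$\frac{a_m}{a_l}\gtrsim h_l(z_m)\gtrsim\frac{F(r_l^2)}{r_l^2}\gtrsim\Big(\frac{r_m}{r_l}\Big)^{2-2\lambda}.$$
So $(a_n)$ satisfies (6.6). By the claim $g_n\asymp a_n$, and (c) follows.

Finally, suppose these conditions hold. By (6.5), the first term in the Green function formula of Theorem B is dominated by the second. Since $h_r\asymp h_r^0$, we get $G\asymp G^0$. By (c), $\Sigma_2^0(z)<\infty$ for all $z$, so there are no type II points. At a type III point, (6.5) and (5.2) give $s_n/v\lesssim r_n^2/v_n\to0$ on $B_n$, so $\theta_z=0$ by (5.10). Every fibre therefore consists of one minimal harmonic function. $\square$
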